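\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\T}{\intercal}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}

\begin{document}

\title{MIMO Gaussian Broadcast Channels with Common and Confidential Messages on Dirty Paper: The Exact Capacity of Carbon Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-antenna transmitter sends a common message and $K$ individual messages to $K$ receivers. Each receiver suffers its own Gaussian interference, which the transmitter knows noncausally. With the common message alone, this is the problem of carbon copying onto dirty paper. Its capacity has been known only asymptotically or to within a constant gap, even for two scalar receivers. This paper determines that capacity, and the entire capacity region, for any number of statistically identical receivers and any number of antennas. Two layers of dirty-paper coding are optimal. Making the individual messages confidential costs nothing on an explicit part of the boundary, and nothing anywhere if the interference is strong enough. For two scalar receivers with an arbitrary interference covariance, we find the exact threshold at which time-sharing becomes optimal, and the capacity in a range below it. The converse combines channel enhancement with the geometric Brascamp--Lieb inequality.
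\end{abstract}

\section{Introduction}

We consider a multiple-input multiple-output (MIMO) Gaussian broadcast channel with $K\ge2$ receivers and known interference. At time $m$, receiver $k$ observes
\begin{equation}
Y_k[m]=X[m]+S_k[m]+Z_k[m]\in\mathbb R^t. \label{eq:ch}
\end{equation}
The noise $Z_k[m]$ is zero-mean Gaussian with covariance $N\succ0$. The interference $S[m]=(S_1[m],\dots,S_K[m])$ is zero-mean jointly Gaussian and independent of the noise. Both are independent and identically distributed (i.i.d.) over time. The transmitter knows the whole sequence $S^n$ in advance, and the receivers do not. The encoder may be random and must satisfy
\begin{equation}
\frac1n\sum_{m=1}^n X[m]X^\T[m]\preceq P \label{eq:pow}
\end{equation}
for a given matrix $P\succeq0$. Except in Theorem~\ref{thm:two}, the vectors $S_1,\dots,S_K$ are \emph{exchangeable}: their joint law is invariant under permutations. The basic example is independent interference with the same covariance $Q$ at every receiver.

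The messages $W_0,W_1,\dots,W_K$ are uniform and independent of each other and of $S^n$. Every receiver decodes $W_0$, and receiver $k$ also decodes $W_k$. Let $\Cc$ be the closure of the set of rate tuples $(R_0,\dots,R_K)$ achievable with vanishing average error probability. The individual messages are \emph{confidential} if, for every $k\ge 1$,
\begin{equation}
\frac1n I\bigl(\{W_j\}_{j\ne0,k};Y_k^n\,\big|\,W_0,W_k\bigr)\to0 . \label{eq:sec}
\end{equation}
Let $\Cc_s\subseteq\Cc$ be the capacity region under this additional requirement.

For two receivers with arbitrary channel matrices and no interference, the secrecy capacity region was found by Liu, Liu, Poor and Shamai \cite{LLPS} and by Ekrem and Ulukus \cite{EU}. The region without secrecy was found by Geng and Nair \cite{GN}. In these theorems the individual messages are dirty-paper coded, while the common message is simply superimposed. Known interference forces the common message to be precoded too. This is the difficulty in \eqref{eq:ch}, because Costa's code \cite{Costa} is matched to the interference at one receiver. The following cases have been studied.
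\begin{itemize}
\item Without the common message, or with a single interference sequence shared by all receivers of a scalar channel, dirty-paper coding removes the interference completely \cite{Costa,KSS,SS}.
\item With the common message \emph{alone}, the problem is the carbon-copying problem of Khisti, Erez, Lapidoth and Wornell \cite{KELW}. For two scalar receivers they gave a two-layer code, together with upper bounds that meet its rate asymptotically. Rini and Shamai \cite{RS} determined the capacity to within a constant number of bits for any $K$. An inner bound for discrete channels is given in \cite{NEC}.
\item With one confidential message and a degraded eavesdropper, known interference can increase the secrecy rate \cite{MVL}. That secrecy capacity was bounded to within half a bit in \cite{ELGS}.
\end{itemize}

To the best of our knowledge, the exact carbon-copying capacity has remained open since \cite{KELW}, even for $K=2$ and $t=1$. Our main contribution is to determine it for all $K$ and $t$, as one point of the entire region $\Cc$. In particular, the code of \cite{KELW} is optimal at every power and interference level. The main new step is a converse that reveals part of the interference to the receivers and rebuilds the noise so that a sharp entropy inequality applies.

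\section{Main Results}

Split the interference into its mean and the deviations from it:
\begin{equation}
\bar S=\frac1K\sum_{k=1}^K S_k,\qquad D_k=S_k-\bar S,\qquad \Delta=\Cov(D_k). \label{eq:delta}
\end{equation}
By exchangeability, $\Delta$ does not depend on $k$. For independent interference, $\Delta=(1-1/K)Q$. Write $R_\Sigma=R_1+\dots+R_K$, and for $0\preceq B\preceq P$ put
\begin{equation}
b(B)=\frac12\log\frac{|P+N+\Delta|}{|B+N+\Delta|},\quad
r(B)=\frac12\log\frac{|B+N|}{|N|}. \label{eq:br}
\end{equation}

\begin{theorem}[Capacity region]\label{thm:main}
The region $\Cc$ is the set of nonnegative rate tuples such that
\begin{equation}
\begin{aligned}
R_0+R_\Sigma&\le b(B)+r(B),\\
KR_0+R_\Sigma&\le K\,b(B)+r(B)
\end{aligned}\label{eq:region}
\end{equation}
for some $0\preceq B\preceq P$. In particular, the common-message capacity is
\[
C_0=\max_{0\preceq B\preceq P}\Bigl[b(B)+\frac1K\,r(B)\Bigr].
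\]
\end{theorem}

\begin{remark}
The matrices $P$, $N$ and $\Delta$ need not commute, and $P$ and $\Delta$ may be singular. The channel $Y_k=HX+S_k+Z_k$, with any matrix $H$, is covered by replacing $P$ with $HPH^\T$.
\end{remark}

\begin{corollary}[Carbon copying]\label{cor:cc}
Let $t=1$ and $N=1$, and let $S_1,\dots,S_K$ be independent with variance $Q$. Then $C_0$ equals
\[
\begin{cases}
\dfrac12\log\Bigl(1+\dfrac{P}{1+(1-\frac1K)Q}\Bigr), & Q\le K,\\[3mm]
\dfrac12\log\dfrac{P+1+(1-\frac1K)Q}{Q}+\dfrac1{2K}\log\dfrac QK, & K\le Q\le K(P+1),\\[3mm]
\dfrac1{2K}\log(1+P), & Q\ge K(P+1).
\end{cases}
\]
\end{corollary}

Indeed, $Kb+r$ increases when $B+1<\Delta/(K-1)=Q/K$ and decreases afterwards. The optimal $B$ is therefore the point of $[0,P]$ nearest to $Q/K-1$. In the first regime it is optimal to precode against $\bar S$ and treat the deviations as noise. In the last regime it is optimal to serve the receivers one at a time.

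Without interference the receivers are statistically identical, and no confidential message can be sent. Interference can remove this obstacle entirely.

\begin{theorem}[Confidential messages]\label{thm:sec}
Let $\mu_0=2K/(K+1)$.
\begin{enumerate}
\item For every channel and every $\mu\ge\mu_0$, the maximum of $\mu R_0+R_\Sigma$ over $\Cc_s$ equals its maximum over $\Cc$.
\item If $P+N\preceq\frac{K+1}{K-1}\Delta$, then $\Cc_s=\Cc$, so the secrecy capacity region is \eqref{eq:region}. For independent interference the condition reads $P+N\preceq(1+1/K)Q$.
\end{enumerate}
\end{theorem}

For two scalar receivers, the method also applies without symmetry.

\begin{theorem}[Arbitrary interference covariance]\label{thm:two}
Let $K=2$, $t=1$, $N=1$ and $P>0$. Let $S_1$ and $S_2$ have variances $Q_1\ge Q_2>0$ and correlation coefficient $\varrho$, and put $\Delta=(1-\varrho)\sqrt{Q_1Q_2}/2$.
\begin{enumerate}
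\item $C_0=\frac14\log(1+P)$ if and only if $\Delta\ge P+1$.
\item If $0<\Delta<P+1$ and
\begin{equation}
4\bigl(\Delta-\sqrt\Delta\bigr)\ge\bigl(\sqrt{Q_1/Q_2}-1\bigr)(P+1-\Delta), \label{eq:bal}
\end{equation}
then
\begin{equation}
C_0=\frac12\log\frac{P+1+\Delta}{2\sqrt\Delta}. \label{eq:two}
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved next. The other two theorems are proved in Section~\ref{sec:other}.

\section{Proof of Theorem~\ref{thm:main}}

Call a zero-mean jointly Gaussian family $(D_1,\dots,D_K)$ a \emph{simplex family with covariance $\Sigma$} if
\[
\Cov(D_k)=\Sigma,\qquad \Cov(D_j,D_k)=-\frac{\Sigma}{K-1}\quad(j\ne k).
\]
Such a family exists for every $\Sigma\succeq0$, and it satisfies $\sum_kD_k=0$. The sum of independent simplex families is a simplex family, and the covariances add.

The deviations in \eqref{eq:delta} sum to zero and are exchangeable, so they form a simplex family with covariance $\Delta$. The matrices $\Cov(\bar S,D_k)$ are equal and sum to zero. Hence $D=(D_1,\dots,D_K)$ is independent of $\bar S$.

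\subsection{Achievability}

The code is the $K$-receiver vector form of the code in \cite{KELW}. We use Costa's identity \cite{Costa,Yu}. If $X'$, $T$ and $Z'$ are independent Gaussian vectors with $\Cov(X')=B'$ and $\Cov(Z')=N'\succ0$, then $V=X'+B'(B'+N')^{-1}T$ satisfies
\begin{equation}
I(V;X'+T+Z')-I(V;T)=\frac12\log\frac{|B'+N'|}{|N'|}. \label{eq:costa}
\end{equation}

The following lemma serves all three theorems. Its proof uses the random-binning method of \cite{YAG}.

\begin{lemma}\label{lem:code}
Let $(V_0,V_1,X,S)$ be zero-mean jointly Gaussian, where $S$ has the law of the interference and $\Cov(X)\preceq P$. Let $Y_k$ be the corresponding outputs, and suppose that
\[
b_k=I(V_0;Y_k)-I(V_0;S),\qquad r_1=I(V_1;Y_1)-I(V_1;V_0,S)
\]
are finite. Let $W_0=(W',W'')$ have rate $R_0=R'+R''<\max_kb_k$, and let $W_1$ have rate $R_1<r_1$. Then there are codes with the following properties.
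\begin{enumerate}
\item[(a)] Receiver 1 decodes $W_1$.
\item[(b)] Receiver $k$ decodes $W_0$ if $R_0<b_k$. If $R''<b_k$, it decodes $W''$ once it is given $W'$.
\item[(c)] $\frac1nI(W_1;Y_k^n|W_0)\to0$ for every $k$ such that $I(V_1;V_0,Y_k)\le I(V_1;V_0,S)$.
\end{enumerate}
Either message may be omitted, together with its rate condition, by taking its auxiliary variable constant.
\end{lemma}

\begin{IEEEproof}
For (c) we use only the strict inequality $R_1<I(V_1;Y_1)-I(V_1;V_0,Y_k)$. All the strict inequalities persist when $X$ is scaled by a factor slightly below one and $V_0,V_1$ are quantized finely enough. So we may assume that $V_0$ and $V_1$ are finite-valued and that $\Cov(X)\preceq(1-\epsilon)P$.

Draw $n$ i.i.d.\ copies of all the variables, and fix a small $\delta>0$. Let $F_0,W',W''$ be independent uniform random binnings of $V_0^n$, of rates $H(V_0|S)-R_0-\delta$, $R'$ and $R''$. Let $F_1,W_1$ be such binnings of $V_1^n$, of rates $H(V_1|Y_1)+\delta$ and $R_1$. Put $F=(F_0,F_1)$.

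We use two standard facts about an i.i.d.\ pair $(A^n,C^n)$, with $A$ finite-valued and $C$ arbitrary. Both hold on average over the binning.
\begin{itemize}
\item Bins of $A^n$ of total rate above $H(A|C)$, together with $C^n$, determine $A^n$ with vanishing error probability (Slepian--Wolf coding).
\item Bins of total rate below $H(A|C)$ are asymptotically uniform and independent of $C^n$ in total variation (leftover hashing).
\end{itemize}
The first fact gives (a) and (b) for decoders that know $F$. Apply the second with $(A,C)=(V_0,S)$ and with $(A,C)=(V_1,(V_0,S))$. It shows that $(F,W_0,W_1)$ is asymptotically uniform and independent of $S^n$. With $(A,C)=(V_1,(V_0,Y_k))$ and $k$ as in (c), it shows that $W_1$ is asymptotically uniform and independent of $(F,W_0,Y_k^n)$.

Now draw $(F,W_0,W_1)$ uniformly and independently of $S^n$, and then draw $X^n$ from its conditional law given these variables and $S^n$. Replace $X^n$ by zero if that law is undefined or if \eqref{eq:pow} fails. By the above and the law of large numbers, the joint law changes by a vanishing total variation. Fixing good binnings and a good value of $F$ gives a code. Finally, a total variation $\eta$ from independence implies a leakage of at most $\eta nR_1+\log2$, by coupling and Fano's inequality.
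\end{IEEEproof}

Fix $0\preceq B\preceq P$. Let $X=X_0+X_1$, where $X_0\sim\mathcal N(0,P-B)$, $X_1\sim\mathcal N(0,B)$ and $S$ are independent. Set
\begin{equation}
\begin{aligned}
V_0&=X_0+(P-B)(P+N+\Delta)^{-1}\bar S,\\
V_1&=X_1+B(B+N)^{-1}(X_0+S_1).
\end{aligned}\label{eq:aux}
\end{equation}
We have $Y_k=X_0+\bar S+(X_1+D_k+Z_k)$. The term in parentheses is independent of $(X_0,\bar S)$ and has covariance $B+N+\Delta$. Hence \eqref{eq:costa} gives $b_k=b(B)$ for every $k$. Since $I(V_1;V_0,S)=I(V_1;X_0+S_1)$, it also gives $r_1=r(B)$.

Thus $(R_0,R_1)=(b,r)$ is achievable, and any receiver may take the place of receiver 1. Time-sharing among these $K$ codes achieves $(R_0,R_\Sigma)=(b,r)$ with any division of $R_\Sigma$. Dividing the time equally and sending the same data on all $K$ individual streams achieves $(b+r/K,0)$. Using the common stream for individual data achieves $(0,b+r)$. These three points and the origin are the vertices of the polygon \eqref{eq:region}.

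\subsection{The converse}

Let $\Rc$ be the union over $B$ of the polygons \eqref{eq:region} in the $(R_0,R_\Sigma)$ plane. Put $\Gamma=(B+N+\Delta)^{-1}$, which ranges over a compact convex set. Up to additive constants,
\[
b=\tfrac12\log|\Gamma|,\qquad b+r=\tfrac12\log|I-\Delta^{1/2}\Gamma\Delta^{1/2}|.
\]
Both are concave in $\Gamma$, and so is $Kb+r=(K-1)b+(b+r)$. Hence $\Rc$ is compact and convex. Define
\[
\psi(\mu)=\max_{0\preceq B\preceq P}\,[\mu\, b(B)+r(B)].
\]
The maximum of $\mu R_0+R_\Sigma$ over $\Rc$ is $\psi(1)$ for $0\le\mu\le1$, is $\psi(\mu)$ for $1\le\mu\le K$, and is $\mu\psi(K)/K$ for $\mu\ge K$. Since $\psi$ is continuous, it suffices to prove that every achievable tuple satisfies
\begin{equation}
\mu R_0+R_\Sigma\le\psi(\mu),\qquad 1<\mu\le K. \label{eq:goal}
\end{equation}
We may assume $P\succ0$. The general case follows by replacing $P$ with $P+\epsilon I$ and letting $\epsilon\to0$.

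Fix $\mu\in(1,K]$ and a maximizer $B$. The Karush--Kuhn--Tucker conditions give matrices $M_1,M_2\succeq0$ with
\begin{gather}
(B+N)^{-1}+M_1=\mu(B+N+\Delta)^{-1}+M_2, \label{eq:kkt}\\
BM_1=0,\qquad (P-B)M_2=0. \label{eq:slack}
\end{gather}
We prove \eqref{eq:goal} in three steps.

\subsubsection{Step 1--Enhance the Noise Covariances}
This step follows Weingarten, Steinberg and Shamai \cite{WSS}. Let $A^{-1}$ be the common value of the two sides of \eqref{eq:kkt}, and put
\[
\Nt_1=A-B,\qquad \Nt_2=\mu A-B.
\]
Since $M_1,M_2\succeq0$,
\begin{equation}
\Nt_1\preceq N,\quad \Nt_2\preceq N+\Delta,\quad \Nt_2-\Nt_1=(\mu-1)A. \label{eq:order}
\end{equation}
By \eqref{eq:slack}, $BA^{-1}=B(B+N)^{-1}$. Therefore
\[
A^{-1}\Nt_1A^{-1}=M_1+(B+N)^{-1}N(B+N)^{-1}\succ0,
\]
so $\Nt_1\succ0$. The same two slackness conditions give
\begin{align*}
\Nt_1A^{-1}&=N(B+N)^{-1},\\
(P+\Nt_2)(\mu A)^{-1}&=(P+N+\Delta)(B+N+\Delta)^{-1}.
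\end{align*}
Taking determinants, we obtain
\begin{equation}
r(B)=\frac12\log\frac{|A|}{|\Nt_1|},\qquad b(B)=\frac12\log\frac{|P+\Nt_2|}{|\mu A|}. \label{eq:same}
\end{equation}

\subsubsection{Step 2--Rebuild the Channel and Reveal Part of the Interference}
Achievability depends only on the marginal channels, so we may choose the joint law of the noises. This freedom goes back to Sato \cite{Sato} and is also used in \cite{KELW}. Take
\[
Z_k=\widetilde Z+E_k,
\]
where $\widetilde Z\sim\mathcal N(0,\Nt_1)$ is common to all receivers and $(E_1,\dots,E_K)$ is an independent simplex family with covariance $N-\Nt_1$.

The family $D+E$ is a simplex family with covariance $N+\Delta-\Nt_1$. By \eqref{eq:order}, it can be written as
\[
D+E=D'+D'',
\]
where $D'$ and $D''$ are independent simplex families with covariances $(\mu-1)A$ and $N+\Delta-\Nt_2$. To realize this, draw $(D',D'')$ at each time from its conditional law given $D+E$, using fresh randomness. With $U=X+\widetilde Z$, the channel becomes
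\[
Y_k=U+D_k'+D_k''+\bar S.
\]

Let $\Omega=(\bar S^n,D''^n)$. The messages, $\Omega$ and $D'^n$ are mutually independent. Reveal $\Omega$ to every receiver. By Fano's inequality, for every $k$,
\[
nR_0\le h(U^n+D_k'^n)-h(U^n+D_k'^n|\Omega,W_0)+o(n).
\]
The input may be correlated with $D'$. However, $\sum_kD_k'=0$, so the cross terms cancel on averaging over $k$:
\begin{multline*}
\frac1{nK}\sum_{m,k}\mathbb E\bigl[(U[m]+D_k'[m])(U[m]+D_k'[m])^\T\bigr]\\
\preceq P+\Nt_1+(\mu-1)A=P+\Nt_2 .
\end{multline*}
The Gaussian bound on entropy and the concavity of $\log\det$ then give
\begin{multline}
nR_0\le\frac n2\log|2\pi e(P+\Nt_2)|\\
-\frac1K\sum_{k}h(U^n+D_k'^n|\Omega,W_0)+o(n). \label{eq:R0}
\end{multline}

An observer of $(U^n,S^n)$ can simulate every $Y_k^n=U^n+S_k^n+E_k^n$, and so can decode all the messages. Hence
\begin{align}
nR_\Sigma&\le I(W_1,\dots,W_K;U^n|S^n,W_0)+o(n)\notag\\
&\le h(U^n|S^n,W_0)-h(\widetilde Z^n)+o(n)\notag\\
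&\le h(U^n|D'^n,\Omega,W_0)-\frac n2\log|2\pi e\Nt_1|+o(n). \label{eq:RS}
\end{align}
The last step holds because $U^n$ is independent of $(D'^n,\Omega)$ given $(S^n,W_0)$, and conditioning reduces entropy.

\subsubsection{Step 3--An Entropy Inequality for Dependent Summands}
It remains to compare the conditional entropies in \eqref{eq:R0} and \eqref{eq:RS}. The entropy power inequality does not apply, because the encoder makes $U^n$ depend on $D'^n$. It can even cancel one of the $D_k'$. The next lemma shows that dependence gains nothing on average over a simplex.

\begin{lemma}\label{lem:bl}
Let $1<\mu\le K$, let $A\succ0$ be $d\times d$, and let $D$ be a simplex family in $\mathbb R^d$ with covariance $(\mu-1)A$. Let $U$ be a random vector in $\mathbb R^d$, depending on $D$ in any way, with finite second moments and $h(U|D)>-\infty$. Then
\begin{multline*}
h(U|D)-\frac\mu K\sum_{k=1}^Kh(U+D_k)\\
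\le\frac12\log|2\pi eA|-\frac\mu2\log|2\pi e\mu A| .
\end{multline*}
Equality holds if $U\sim\mathcal N(0,A)$ is independent of $D$.
\end{lemma}

\begin{IEEEproof}
We use the geometric Brascamp--Lieb inequality \cite{Ball,Barthe}. Let $\pi_j$ be orthogonal projections of a Euclidean space, and let $c_j\ge0$ satisfy $\sum_jc_j\pi_j=I$. Then
\[
\int\prod_jf_j(\pi_jx)^{c_j}\,dx\le1
\]
for all probability densities $f_j$ on the ranges of the $\pi_j$. Let $\xi$ have finite entropy and finite second moments, and take $f_j$ to be the density of $\pi_j\xi$. Gibbs' inequality gives the entropic form \cite{CC}:
\begin{equation}
h(\xi)\le\sum_jc_j\,h(\pi_j\xi). \label{eq:BL}
\end{equation}

After a linear change of variables we may assume $A=I_d$. Let $e_1,\dots,e_K\in\mathbb R^{K-1}$ be the unit vertices of a regular simplex, so that
\[
\sum_ke_k=0,\qquad \sum_ke_ke_k^\T=\frac K{K-1}I .
\]
We can write $D_k=\sqrt{\mu-1}\,(e_k^\T\otimes I_d)G$, where $G$ is a standard Gaussian vector of dimension $(K-1)d$ that determines and is determined by $D$. The vectors
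\[
v_k=\mu^{-1/2}\bigl(1,\sqrt{\mu-1}\,e_k\bigr)\in\mathbb R^K
\]
have unit length and satisfy
\[
\frac\mu K\sum_kv_kv_k^\T+\frac{K-\mu}{K-1}\begin{pmatrix}0&0\\0&I_{K-1}\end{pmatrix}=I_K .
\]
All the weights are nonnegative because $\mu\le K$. Tensor this identity with $I_d$ and apply \eqref{eq:BL} to $\xi=(U,G)$:
\[
h(U,G)\le\frac\mu K\sum_kh\Bigl(\frac{U+D_k}{\sqrt\mu}\Bigr)+\frac{K-\mu}{K-1}\,h(G).
\]
Subtract $h(G)=\frac{(K-1)d}2\log2\pi e$ from both sides. This leaves
\[
h(U|D)-\frac\mu K\sum_kh(U+D_k)\le-\frac{\mu d}2\log\mu-\frac{(\mu-1)d}2\log2\pi e,
\]
which is the claim for $A=I_d$. The case of equality is a direct computation.
\end{IEEEproof}

Given $(\Omega,W_0)$, the family $D'^n$ keeps its law. It is a simplex family in $\mathbb R^{nt}$ with covariance $(\mu-1)I_n\otimes A$. Also, $U^n$ contains the independent noise $\widetilde Z^n$, so the entropies involved are finite.

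Apply Lemma~\ref{lem:bl} for each value of $(\Omega,W_0)$ and average. Add $\mu$ times \eqref{eq:R0} to \eqref{eq:RS}, divide by $n$, and let $n\to\infty$. We obtain
\[
\mu R_0+R_\Sigma\le\frac\mu2\log\frac{|P+\Nt_2|}{|\mu A|}+\frac12\log\frac{|A|}{|\Nt_1|}.
\]
By \eqref{eq:same}, the right side equals $\psi(\mu)$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:sec} and~\ref{thm:two}}\label{sec:other}

\subsection{Confidential messages}

Since $\Cc_s\subseteq\Cc$, only achievability is needed. As in \cite{MVL}, the randomness that the code spends on the interference also hides the message. We show that the code \eqref{eq:aux} is confidential whenever
\begin{equation}
B(B+N)^{-1}B\succeq\mu_0\,B(B+N+\Delta)^{-1}B. \label{eq:cond}
\end{equation}

Put $J=B+N$ and $\Lambda=BJ^{-1}$, and fix $k\ne1$. Let
\[
\Theta=(X_0,\bar S),\quad \widetilde V=X_1+\Lambda D_1,\quad \widetilde Y=X_1+D_k+Z_k .
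\]
Then $V_0$, $V_1-\widetilde V$ and $Y_k-\widetilde Y$ are functions of $\Theta$, and $\Theta$ is independent of $(X_1,D,Z_k)$. Hence
\begin{align*}
I(V_1;V_0,Y_k)&\le I(V_1;\Theta)+I(\widetilde V;\widetilde Y),\\
I(V_1;V_0,S)&=I(V_1;\Theta)+I(\widetilde V;D).
\end{align*}
We have $\Cov(\widetilde V|D)=B$. So Lemma~\ref{lem:code}(c) applies if $\Cov(\widetilde V|\widetilde Y)\succeq B$.

Let $\ell=K-1$ and $L=J^{-1/2}\Delta J^{-1/2}$. Then $\Cov(\widetilde V,\widetilde Y)=\Lambda(J-\Delta/\ell)$ and $\Cov(\widetilde Y)=J+\Delta$. It follows that
\[
\Cov(\widetilde V|\widetilde Y)-B=BJ^{-1/2}f(L)J^{-1/2}B,
\]
where $f(x)=x-(1-x/\ell)^2/(1+x)$. For $x\ge0$,
\begin{align*}
(1+x)f(x)&=(1-\ell^{-2})x^2+(1+2/\ell)x-1\\
&\ge(1+2/\ell)(1+x-\mu_0).
\end{align*}
Therefore
\[
\Cov(\widetilde V|\widetilde Y)-B\succeq(1+2/\ell)\,B\bigl[J^{-1}-\mu_0(J+\Delta)^{-1}\bigr]B,
\]
which is positive semidefinite under \eqref{eq:cond}. Time-sharing with independent messages preserves \eqref{eq:sec}. So under \eqref{eq:cond}, the point $(R_0,R_\Sigma)=(b(B),r(B))$ lies in $\Cc_s$, with any division of $R_\Sigma$. Points with $R_\Sigma=0$ need no secrecy.

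For part 1, the maximum for $\mu\ge K$ is attained at $R_\Sigma=0$. For $\mu_0\le\mu\le K$, let $B$ attain $\psi(\mu)$. For any vector $x$ and small $\epsilon>0$, the matrix $B-\epsilon Bxx^\T B$ is feasible. Differentiating at $\epsilon=0$ gives
\[
x^\T B\bigl[J^{-1}-\mu(J+\Delta)^{-1}\bigr]Bx\ge0,
\]
which implies \eqref{eq:cond}.

For part 2, the hypothesis gives $J+\Delta\succeq\mu_0J$ for every $B\preceq P$, so \eqref{eq:cond} always holds. The remaining vertex $(0,b+r)$ of \eqref{eq:region} is dominated by $(b(P),r(P))=(0,r(P))$, because $b+r$ increases with $B$. Hence $\Cc_s=\Cc$.

\subsection{Arbitrary interference covariance}

Let $\kappa=(Q_1/Q_2)^{1/4}$ and $w^2=(1+\varrho)\sqrt{Q_1Q_2}/2$. With independent standard Gaussian variables $G_0$ and $G$, we can write
\[
S_1=\kappa wG_0+\delta_1G,\qquad S_2=\kappa^{-1}wG_0-\delta_2G,
\]
where $\delta_1=\kappa\sqrt\Delta$ and $\delta_2=\sqrt\Delta/\kappa$.

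\subsubsection{Upper bound}
Let $\Delta>0$. Give both receivers the same noise $Z$, reveal $G_0^n$, and put $U=X+Z$. The receivers are left with $Y_1'=U+\delta_1G$ and $Y_2'=U-\delta_2G$. Let $T_k$ be the time-averaged second moment of $Y_k'$. The cross terms cancel in
\[
\delta_2T_1+\delta_1T_2\le(\delta_1+\delta_2)(P+1+\Delta).
\]
By the inequality of arithmetic and geometric means,
\begin{equation}
\frac{T_1T_2}{(\delta_1+\delta_2)^2}\le\frac{(P+1+\Delta)^2}{4\Delta}. \label{eq:amgm}
\end{equation}
On the other hand,
\begin{align*}
\sum_{k=1}^2h(Y_k'^n|W_0,G_0^n)&\ge h(U^n,G^n|W_0,G_0^n)+n\log(\delta_1+\delta_2)\\
&\ge n\log2\pi e+n\log(\delta_1+\delta_2).
\end{align*}
Adding Fano's inequalities for the two receivers and using \eqref{eq:amgm} shows that $C_0$ is at most the right side of \eqref{eq:two}.

\subsubsection{Lower bound}
Assume $0<\Delta<P+1$ and \eqref{eq:bal}. Put
\[
c=\frac{(\delta_1-\delta_2)(P+1-\Delta)}{4\Delta},\quad g_1=\delta_1+c,\quad g_2=\delta_2-c .
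\]
Condition \eqref{eq:bal} says exactly that $g_2\ge1/\kappa$. Since $c\ge0$, we have $g_1\ge\kappa^2g_2$, and so $B:=g_1g_2-1\ge0$. Also
\[
P_0:=P-c^2-B=P+1-\Delta+c(\delta_1-\delta_2)>0 .
\]
Let $X=cG+X_0+X_1$, where $X_0\sim\mathcal N(0,P_0)$ and $X_1\sim\mathcal N(0,B)$ are independent of each other and of $(G_0,G)$.

Receiver $k$ sees $X_0$, a multiple of $G_0$, and an independent noise of variance $B+1+g_k^2=g_k(\delta_1+\delta_2)$. Thus $T_k=P_0+g_k(\delta_1+\delta_2)$. The choice of $c$ makes $T_1=\kappa^2T_2$ and gives equality in \eqref{eq:amgm}. It also makes Costa's auxiliary variable the same for both receivers:
\[
V_0=X_0+\frac{P_0}{T_1}\kappa wG_0=X_0+\frac{P_0}{T_2}\kappa^{-1}wG_0 .
\]
For the individual stream to receiver $j$, use $X_1+\frac B{B+1}(X_0+cG+S_j)$. By \eqref{eq:costa}, the rates in Lemma~\ref{lem:code} are
\[
b_k=\frac12\log\frac{T_k}{g_k(\delta_1+\delta_2)},\qquad r=\frac12\log(g_1g_2).
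\]
Moreover, $b_2-b_1=\frac12\log\frac{g_1}{\kappa^2g_2}$, which lies in $[0,r]$ because $g_1\ge\kappa^2g_2$ and $g_2\ge1/\kappa$.

Send a common message at a rate just below $b_2$ on the layer $V_0$, and time-share the individual stream between the two receivers. Use rate $b_2-b_1$ of that stream to tell receiver 1 a part $W'$ of the message. It then decodes the rest by Lemma~\ref{lem:code}(b). Divide the remaining individual rate equally, and use it to send the same further data to both receivers. The total rate approaches
\[
b_2+\frac{r-(b_2-b_1)}2=\frac{b_1+b_2+r}2=\frac14\log\frac{T_1T_2}{(\delta_1+\delta_2)^2},
\]
which equals \eqref{eq:two}. This proves part 2.

\subsubsection{The threshold}
For fixed $\kappa$ and $w$, the capacity is nonincreasing in $\Delta$, since an added independent part of the interference can be revealed to the receivers. At $\Delta=P+1$ the upper bound equals $\frac14\log(1+P)$, and time-sharing achieves this rate for every $\Delta$. Hence $C_0=\frac14\log(1+P)$ whenever $\Delta\ge P+1$.

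For $\Delta$ slightly below $P+1$, condition \eqref{eq:bal} holds, and \eqref{eq:two} is strictly larger than $\frac14\log(1+P)$. By monotonicity, $C_0>\frac14\log(1+P)$ for all $\Delta<P+1$. This proves part 1.

\section{Numerical Example}

Take $t=1$, $N=1$, $P=15$ and independent interference of variance $Q=8$. Table~\ref{tab:ex} compares the capacity with time-sharing. Treating all the interference as noise achieves $0.708$ bit for every $K$.

\begin{table}[h]
\centering
\caption{Common-message rates in bits per channel use}\label{tab:ex}
\begin{tabular}{c|cccc}
$K$ & 2 & 4 & 8 & 16\\\hline
Optimal $B$ & 3 & 1 & 0 & 0\\
Capacity $C_0$ & 1.161 & 0.855 & 0.762 & 0.734\\
Time-sharing & 1.000 & 0.500 & 0.250 & 0.125
\end{tabular}
\end{table}

For $K=2$ we have $\Delta=4$. The boundary of $\Cc$ follows the curve
\[
(R_0,R_\Sigma)=\Bigl(\tfrac12\log_2\tfrac{20}{B+5},\ \tfrac12\log_2(1+B)\Bigr),\quad 3\le B\le15,
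\]
from $(0,2)$ to $(0.661,1)$. It then continues along a line of slope $-2$ to $(1.161,0)$. Condition \eqref{eq:cond} holds for $B\le11$. Thus every boundary point with $R_0\ge0.161$ is achieved with confidential messages, although the secrecy capacity is zero when the interference is absent.

For independent interference with unequal variances $Q_1=32$ and $Q_2=8$, we have $\Delta=8$ and \eqref{eq:bal} holds. Theorem~\ref{thm:two} gives $C_0=\frac14\log_218\approx1.042$ bits.

\section{Conclusion}

We have determined the capacity region of the MIMO Gaussian broadcast channel with common and individual messages and known exchangeable interference. This settles the Gaussian carbon-copying problem of \cite{KELW} for any number of receivers. The common message should be precoded against the mean interference, and the remaining power should be precoded for one receiver at a time. The converse rests on a channel enhancement that produces a simplex of Gaussian disturbances, for which the Brascamp--Lieb inequality is tight. The same code achieves the whole secrecy capacity region when the interference is strong enough.

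Three cases are not resolved here. The first is the part of $\Cc_s$ with $\mu<\mu_0$ under weaker interference. The second is the asymmetric two-receiver channel with $\Delta<P+1$ when \eqref{eq:bal} fails. The third is that of receivers with different channel matrices or noise covariances.

\begin{thebibliography}{99}
\bibitem{LLPS} R. Liu, T. Liu, H. V. Poor, and S. Shamai (Shitz), ``MIMO Gaussian broadcast channels with confidential and common messages,'' arXiv:1001.2806, 2010.
\bibitem{EU} E. Ekrem and S. Ulukus, ``Capacity region of Gaussian MIMO broadcast channels with common and confidential messages,'' arXiv:1002.5026, 2010.
\bibitem{GN} Y. Geng and C. Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.
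\bibitem{KSS} Y.-H. Kim, A. Sutivong, and S. Sigurj\'onsson, ``Multiple user writing on dirty paper,'' in \emph{Proc. IEEE ISIT}, 2004.
\bibitem{SS} Y. Steinberg and S. Shamai (Shitz), ``Achievable rates for the broadcast channel with states known at the transmitter,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{KELW} A. Khisti, U. Erez, A. Lapidoth, and G. W. Wornell, ``Carbon copying onto dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{RS} S. Rini and S. Shamai (Shitz), ``On the capacity of the carbon copy onto dirty paper channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{NEC} C. Nair, A. El Gamal, and Y.-K. Chia, ``An achievability scheme for the compound channel with state noncausally available at the encoder,'' arXiv preprint, 2010.
\bibitem{MVL} C. Mitrpant, A. J. H. Vinck, and Y. Luo, ``An achievable region for the Gaussian wiretap channel with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
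\bibitem{ELGS} M. El-Halabi, T. Liu, C. Georghiades, and S. Shamai (Shitz), ``Secret writing on dirty paper: A deterministic view,'' arXiv:1101.1688, 2011.
\bibitem{Yu} W. Yu, A. Sutivong, D. Julian, T. M. Cover, and M. Chiang, ``Writing on colored paper,'' in \emph{Proc. IEEE ISIT}, 2001.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai (Shitz), ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{Sato} H. Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{Ball} K. Ball, ``Volumes of sections of cubes and related problems,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol. 1376, Springer, 1989.
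\bibitem{Barthe} F. Barthe, ``On a reverse form of the Brascamp--Lieb inequality,'' \emph{Invent. Math.}, vol. 134, 1998.
\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol. 19, 2009.
\end{thebibliography}

\end{document}
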